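\documentclass[12pt,letterpaper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Exp{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Adaptive sampling of vector linear diffusions]{Adaptive sampling of vector linear diffusions: when silence is informative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A sensor watches a linear diffusion and may send at most $N$ samples of it to a supervisor during a finite horizon. Between samples the supervisor hears nothing. Should this silence change its estimate? Rabi, Moustakides and Baras conjectured that, under optimal sampling, it should not. This has since been confirmed for scalar states, and a discrete-time version has been asserted for all vector states. Does the conjecture really survive in higher dimensions? If not, for which systems does it hold?

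We show that it holds for all linear diffusions of dimension $d$ if and only if $d=1$. It fails, for every budget $N\ge1$, for a planar Brownian motion with a time-varying error weight. It also fails, for every budget, for a stable Ornstein--Uhlenbeck process of large dimension with constant coefficients and the plain squared error. In discrete time, with a fixed price per packet, it fails for a planar system with constant coefficients. On the positive side, we prove the conjecture for every system whose noise and weight can be decoupled. This gives the jointly optimal sampler and estimator, in explicit form, for a Brownian motion of any dimension with any constant covariance and weight.
\end{abstract}

\maketitle

\section{Introduction}
When packets are scarce, a sensor does best to send them at times that depend on the signal. The absence of a packet is then an observation too, since it tells the supervisor that the triggering condition has not been met. So the best estimator depends on the sampler, the best sampler depends on the estimator, and the two have to be designed together.

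Rabi, Moustakides and Baras~\cite{RMB} broke this circle by fixing the estimator. They used the \emph{linear estimate}, which propagates the latest sample through the noise-free dynamics. For that estimate they solved the sampling problem for a scalar Brownian motion with a hard limit on the number of samples. They conjectured that for linear diffusions nothing is lost, that is, that under optimal sampling the least-squares estimate is the linear one. Their analysis is for scalar states. This paper decides the conjecture for vector states.

\subsection{How silence can be useful}\label{idea}
The sampler that is best for the linear estimate is symmetric, and under a symmetric sampler the linear estimate is the conditional mean. Neither agent can therefore improve alone. The following picture suggests how they can improve together.

Suppose that the sensor foresees the errors $y_1,y_2$ at two coming instants, and that staying silent through instant $k$ earns $1-y_k^2$. It stays silent at the first instant if $y_1^2<1$ or $y_1^2+y_2^2<2$. This union of a strip and a disc is symmetric but not convex. The diagonal passes through two of its re-entrant corners, and nearby parallel lines cut longer chords. Hence, among the silent paths, the density of $y_2-y_1$ is not largest at zero. If further silence pays only when the supervisor's guess of $y_2-y_1$ is nearly exact, then zero is the wrong guess.

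The work lies in producing such a situation when the rewards for silence cannot be chosen freely, but are dictated by the sample budget and by the dynamics.

\subsection{Relationship to previous works}
\textbf{Scalar and isotropic states:}
In discrete time, joint optimality of the linear estimate was proved for symmetric random walks by Hajek, Mitzel and Yang~\cite{HMY}, and for scalar Gauss--Markov processes by Lipsa and Martins~\cite{LM}. Nayyar, Ba\c{s}ar, Teneketzis and Veeravalli~\cite{NBTV} covered vector processes with isotropic noise whose system matrix is a multiple of an orthogonal one. In continuous time, Guo and Kostina~\cite{GK} confirmed the conjecture for a class of scalar processes, under an average rate limit and some regularity conditions on the policies. The scalar case should be credited to them. All these proofs use majorization, and our positive result borrows that idea.

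\textbf{Vector states with the estimator fixed:}
Nar and Ba\c{s}ar~\cite{NB} studied the sampling of the standard multidimensional Wiener process. Thelander Andr\'en, Bernhardsson, Cervin and Soltesz~\cite{ABCS} solved the infinite horizon problem for general integrators, where the trigger is an ellipsoid. For other systems they found numerically that the region of silence need not be convex. Our explicit solution adapts their form of value function to a finite horizon, and our counterexamples exploit non-convexity.

\textbf{General vector states:}
Soleymani, Baras, Hirche and Johansson~\cite[Theorem~1]{SBHJ} state that a symmetric trigger and the linear estimate are globally optimal for the event-triggered control of any multidimensional Gauss--Markov process in discrete time. The example in Appendix~\ref{discrete} shows that this statement does not hold in that generality. We know of no earlier counterexample with a Gaussian state and a quadratic distortion. The example in the appendix of~\cite{RMB} uses a Poisson counter, whose increments are not symmetric.

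\subsection{Contributions and outline of the paper}
Section~\ref{formulation} reduces the conjecture to a comparison of single stopping problems. It also shows that a failure with one sample implies a failure with any number of samples.

Section~\ref{brownian} treats Brownian motion. We prove the conjecture for decoupled systems, with no restriction on the policies (Theorem~\ref{thmDecoupled}). We then extend the explicit solution of~\cite{RMB} to any dimension, covariance and constant weight, with no assumption on the estimator (Theorem~\ref{thmExplicit}). When the weight varies with time, the conjecture fails already in the plane (Theorem~\ref{thmPlanar}).

Section~\ref{ou} shows that the conjecture fails even for stable systems with constant coefficients and the plain squared error (Theorem~\ref{thmOU}). The dimension of that example is finite, but we do not compute it. Section~\ref{summary} says what remains open. Appendix~\ref{discrete} gives a planar, time-invariant counterexample in discrete time (Theorem~\ref{thmDiscrete}).

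\section{MMSE estimation and jointly optimal sampling}\label{formulation}
The state $x_t\in\bbR^d$ obeys
\begin{equation}\label{state}
dx_t=A(t)x_t\,dt+B(t)\,dW_t,\qquad 0\le t\le T,
\end{equation}
where $x_0$ is known and $W$ is a standard Brownian motion in $\bbR^d$. Errors are measured by $|e|^2_{Q(t)}=e^\top Q(t)e$. The matrices $A,B,Q$ are continuous in $t$, $B(t)$ is invertible, and $Q(t)$ is positive definite. Thus $x$ and $W$ generate the same filtration $\cF_t$. We write $\Exp_t$ for expectation given $\cF_t$, and $\Phi(t,s)$ for the transition matrix of $A$.

\subsection{The two estimates}
A sampling policy is a sequence of stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_N\le\tau_{N+1}=T$. An estimate $\bar x_t$ is given on each interval $[\tau_i,\tau_{i+1})$ by a Borel function of $t$ and of the packets $(\tau_j,x_{\tau_j})_{j\le i}$. The distortion is
\[
\Exp\int_0^T|x_t-\bar x_t|^2_{Q(t)}\,dt .
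\]
On $[\tau_i,\tau_{i+1})$, the linear estimate and the minimum mean square error (MMSE) estimate are
\[
\hat x_t=\Phi(t,\tau_i)x_{\tau_i},\qquad
\tilde x_t=\Exp\bigl[x_t\bigm|(\tau_j,x_{\tau_j})_{j\le i},\ \tau_{i+1}>t\bigr].
\]
Let $\hat J_N$ be the infimum of the distortion over sampling policies when $\bar x=\hat x$. Let $\tilde J_N$ be the infimum over all policies and all estimates. We take the conjecture of~\cite{RMB} in the form
\begin{equation}\label{conjecture}
\tilde J_N=\hat J_N .
\end{equation}
If \eqref{conjecture} holds, the policy that is best for $\hat x$ is jointly optimal, and under it $\tilde x=\hat x$ almost everywhere. If \eqref{conjecture} fails, then $\tilde x\ne\hat x$ under every optimal or sufficiently near-optimal policy.

\subsection{A nested sequence of stopping problems}
We use two standard facts. First, a continuous adapted payoff on a compact interval, whose maximum modulus is integrable, has an optimal stopping time. It is the first time that the payoff meets its Snell envelope~\cite[Theorem~2.2]{PS}. Second, showing the sensor extra independent noise does not change the value of a stopping problem, as one sees by conditioning on that noise.

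After a sample at time $s$, the error of the linear estimate is $e^s_t=\int_s^t\Phi(t,r)B(r)\,dW_r$. While the silence lasts, any other estimate differs from $\hat x$ by a function $c(t)$ that is known at time $s$. We call $c$ the \emph{offset}. For a continuous function $g$ put
\[
\cS_cg(s)=\inf_{s\le\tau\le T}\Exp\Bigl[\int_s^\tau|e^s_t-c(t)|^2_{Q(t)}\,dt+g(\tau)\Bigr].
\]
This depends continuously on $c\in L^2$. For continuous $c$ the problem is Markov in the time and the error. Its value is continuous in the initial data, because the error process depends continuously on them in mean square; to compare initial times $s<s'$, replace $\tau$ by $\tau\vee s'$. So $\cS_cg$ is continuous, and an optimal rule is the first entry of $(t,e_t^s)$ into a closed set that does not depend on $s$. Such rules can be used one after another. Define
\[
g_0(s)=\Exp\int_s^T|e^s_t|^2_{Q(t)}\,dt,\qquad g_k=\cS_0g_{k-1}.
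\]

\begin{lemma}\label{reduction}
\textup{(a)} $\hat J_N=g_N(0)$.

\textup{(b)} If $\cS_cg\ge\cS_0g$ for all continuous $g$ and $c$, then $\tilde J_N=\hat J_N$ for every $N$.

\textup{(c)} If $\cS_cg_0(0)<\cS_0g_0(0)$ for some $c\in L^2$, then $\tilde J_N<\hat J_N$ for every $N\ge1$.
\end{lemma}

\begin{proof}
The hypothesis of (b) extends to bounded Borel $c$ by approximation in $L^2$. It then extends to all Borel $c$, because replacing $c$ by $c\one_{\{|c|\le n\}}$ adds at most $\int_{\{|c|>n\}}\Exp|e_t^s|_{Q(t)}^2dt\to0$ to the cost.

Given $\cF_{\tau_i}$, the increments of $W$ after $\tau_i$ form a fresh Brownian motion, $\tau_{i+1}$ is a stopping time for it, and the offset is a known function. By backward induction on $i$, the conditional expected distortion after $\tau_i$ is at least $g_{N-i}(\tau_i)$. This holds always for $\bar x=\hat x$, and for every $\bar x$ under the hypothesis of (b). The case $i=N$ uses only that $e^s_t$ has mean zero. The optimal first entry rules, with $\bar x=\hat x$, give equality. This proves (a) and (b).

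For (c) we may take $c$ continuous. Put $f_1=\min(\cS_cg_0,g_1)$ and $f_k=\cS_0f_{k-1}$. These functions are continuous, and $f_k\le g_k$. Also $\tilde J_N\le f_N(0)$: use the offset only between $\tau_{N-1}$ and $\tau_N$, and only if $\cS_cg_0(\tau_{N-1})<g_1(\tau_{N-1})$.

We show by induction that $f_k(0)<g_k(0)$. This is the hypothesis when $k=1$. If it holds for $k-1$, then $f_{k-1}<g_{k-1}$ on some interval $[0,\epsilon]$. Let $\tau$ attain $g_k(0)=\cS_0g_{k-1}(0)$. The event
\[
\Bigl\{\Exp_{\epsilon/2}\int_{\epsilon/2}^{\epsilon}|e^0_t|^2_{Q(t)}\,dt>\max g_{k-1}\Bigr\}
\]
has positive probability, since $e^0_{\epsilon/2}$ is a non-degenerate Gaussian vector. If $\tau>\epsilon$ almost surely, then stopping at $\epsilon/2$ on this event would beat $\tau$. Hence $\Prob[\tau\le\epsilon]>0$, and
\[
g_k(0)-f_k(0)\ge\Exp[g_{k-1}(\tau)-f_{k-1}(\tau)]>0. \qedhere
\]
\end{proof}

\section{Sampling vector Brownian motion}\label{brownian}
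For any invertible matrix $P$, the process $z_t=P\Phi(0,t)x_t$ has no drift. So every system \eqref{state} is a Brownian motion with a time-varying covariance and weight. We call the system \emph{decoupled} if, for some $P$, both of these are diagonal at all times.

Every scalar system is decoupled. So is every Brownian motion with constant $B$ and $Q$, as one sees by diagonalizing $B^\top QB$. So is every system with a constant normal matrix $A$ and $B=Q=I$, as one sees by diagonalizing $A+A^\top$.

\subsection{Decoupled systems}
\begin{theorem}\label{thmDecoupled}
For a decoupled system, $\tilde J_N=\hat J_N$ for every $N$.
\end{theorem}

For a bounded Borel set $E\subset\bbR$, let $E^*$ be the centered interval of the same measure. For bounded non-negative functions on $\bbR$, write $f\prec\bar f$ if $\bar f$ is even, is non-increasing on $[0,\infty)$, and satisfies $\int_Ef\le\int_{E^*}\bar f$ for all such $E$.

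\begin{lemma}\label{order}
The relation $\prec$ is preserved by mixtures and by convolution with a centered Gaussian density $\varphi$. If $f\prec\bar f$, $q\ge0$ and $a,c\in\bbR$, then
\[
\bigl(a-q(z-c)^2+f(z)\bigr)^+\prec\bigl(a-qz^2+\bar f(z)\bigr)^+ .
\]
\end{lemma}

\begin{proof}
In each case the right-hand function is even and non-increasing on $[0,\infty)$. The inequality for mixtures is immediate.

Riesz's inequality~\cite[Lemma~3.6]{LL} says that $\int f_1\,(f_2*f_3)$ does not decrease when non-negative functions $f_i$ vanishing at infinity are replaced by their symmetric decreasing rearrangements $f_i^*$. With $f_R=f\one_{[-R,R]}$ it gives
\[
\int_E\varphi*f_R\le\int f_R^*\,(\varphi*\one_{E^*})\le\int\bar f\,(\varphi*\one_{E^*})=\int_{E^*}\varphi*\bar f .
\]
The middle step holds because $\varphi*\one_{E^*}$ is a mixture of indicators of centered intervals $I$, and $\int_If_R^*\le\int_I\bar f$. Now let $R\to\infty$.

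For the last claim, let $E'$ be the part of $E$ where the left-hand function is positive. Its integral over $E$ is
\[
\int_{E'}\bigl(a-q(z-c)^2+f\bigr)\le\int_{(E')^*}(a-qz^2+\bar f)\le\int_{E^*}(a-qz^2+\bar f)^+ . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDecoupled}]
We check the hypothesis of Lemma~\ref{reduction}(b) in the coordinates $z$. The error then has independent coordinates with independent Gaussian increments, and the running cost is $\sum_jq_j(t)(z_j-c_j(t))^2$.

Take a grid $s=t_0<\dots<t_n=T$. Round $\tau$ up to the grid and replace the integral by its left Riemann sum. As the mesh tends to zero, this changes the expected cost by $o(1)$, uniformly in $\tau$. The discrete problem has the value $g(s)-U^c_0(0)$, where $U_n^c=0$ and
\begin{align*}
U^c_k(z)&=\bigl(r_k^c(z)+\Exp\,U^c_{k+1}(z+w_k)\bigr)^+,\\
r_k^c(z)&=g(t_k)-g(t_{k+1})-(t_{k+1}-t_k)\sum_jq_j(t_k)\bigl(z_j-c_j(t_k)\bigr)^2 .
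\end{align*}
Here $w_k$ is the increment of the error over $[t_k,t_{k+1}]$. The functions $U_k^c$ are bounded and continuous.

Let $c'$ be $c$ with its $j$th coordinate set to zero. The expectation over $w_k$ is a Gaussian convolution in $z_j$ followed by a mixture over the other coordinates. So Lemma~\ref{order} and backward induction give $U^c_k\prec U^{c'}_k$ on every line parallel to the $j$th axis. Shrinking $E$ to the origin yields $U^c_0(0)\le U^{c'}_0(0)$. Treating the coordinates in turn gives $U_0^c(0)\le U_0^0(0)$. In the limit, $\cS_cg(s)\ge\cS_0g(s)$.
\end{proof}

\subsection{Optimal sampling under a constant weight}
Let $A=0$, and let $B$ and $Q$ be constant. Let $q_1,\dots,q_d$ be the eigenvalues of $B^\top QB$. Let $z_1,\dots,z_d$ be the coordinates of $B^{-1}(x_t-\hat x_t)$ in a corresponding orthonormal eigenbasis. Put
\[
p_j(m)=\tfrac14\Bigl(\sqrt{m^2+4q_j}-m\Bigr),\qquad \theta_0=\sum_jq_j .
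\]
For $k\ge1$ define $m_k>0$, $\alpha_k$ and $\theta_k$ by
\begin{equation}\label{recursion}
\boxed{\;m_k=\frac{\theta_{k-1}}{2m_k}+\sum_jp_j(m_k),\qquad
\alpha_k=\frac{\theta_{k-1}}{2m_k},\qquad
\theta_k=\theta_{k-1}-2\alpha_k^2 .\;}
\end{equation}
The right side of the first equation decreases from $\infty$ to $0$ as $m_k$ grows, so there is exactly one root. Also $\theta_k=2\alpha_k\sum_jp_j(m_k)>0$.

\begin{theorem}\label{thmExplicit}
The least distortion over all sampling policies and all estimates is $\tilde J_N=\theta_NT^2/2$. It is attained by holding the latest sample and, when $k$ samples remain, sampling at the first time that
\[
\sum_jp_j(m_k)\,z_j^2\ \ge\ \alpha_k\,(T-t).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thmDecoupled} and Lemma~\ref{reduction}(a), it is enough to show that $g_k(s)=\theta_k(T-s)^2/2$ and that the stated rule attains it. The formula holds for $k=0$. If it holds for $k-1$, then
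\[
g_k(s)=g_{k-1}(s)-\sup_\tau\Exp\int_s^\tau r_t\,dt,\qquad r_t=\theta_{k-1}(T-t)-\sum_jq_jz_j^2 ,
\]
where $z$ is a standard Brownian motion started from zero at time $s$. Write $p_j=p_j(m_k)$ and $\psi_t=\alpha_k(T-t)-\sum_jp_jz_j^2$. Since $q_j=2m_kp_j+4p_j^2$, equation \eqref{recursion} gives
\[
d\psi_t=-m_k\,dt-2\sum_jp_jz_j\,dz_j,\qquad r_t=2m_k\psi_t-4\sum_jp_j^2z_j^2 .
\]
It\^o's formula applies to $u\mapsto(u^+)^2$, whose derivative is Lipschitz. It shows that $(\psi_t^+)^2$ has drift $-r_t\one_{\{\psi_t>0\}}$. Hence
\[
\Exp\int_s^\tau r_t\,dt=\alpha_k^2(T-s)^2-\Exp(\psi_\tau^+)^2+\Exp\int_s^\tau r_t\one_{\{\psi_t\le0\}}\,dt .
\]
We have $r_t\le0$ whenever $\psi_t\le0$. So the supremum is $\alpha_k^2(T-s)^2$, and it is attained at the first zero of $\psi$.
\end{proof}

When $d=1$ and $q_1=1$, this gives $\theta_1=(\sqrt3-1)/2$ and the envelope $z^2=\sqrt3\,(T-t)$, in agreement with the recursion of~\cite{RMB}.

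\subsection{A weight that varies with time}
\begin{theorem}\label{thmPlanar}
Let $x$ be a standard planar Brownian motion. There are a horizon $T$ and a smooth positive definite weight $Q(t)$ such that $\tilde J_N<\hat J_N$ for every $N\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}(c) we need only consider one sample. Write $x=(\xi,\eta)$, with $x_0=0$. We use positive parameters $\kappa,\Lambda,\rho,w,L,\epsilon$, which will be fixed in this order. The symbols $n,n',n''$ denote independent standard normal variables.

\emph{A weight concentrated at four instants.}
Put $\ell(x)=\eta-\kappa\xi/w$ and
\[
|x|^2_{Q_1}=(\Lambda+1)\,\xi^2/w^2,\qquad |x|^2_{Q_2}=\eta^2,\qquad |x|^2_{Q_3}=\epsilon\,\ell(x)^2 .
\]
Let $Q_4$ be the multiple of the identity with $\tr Q_3+\tr Q_4=\Lambda$; it is positive for small $\epsilon$. For now, charge the error with weight $Q_k$ at time $t_k$ and not at all at other times, where
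\[
t_1=L,\quad t_2=t_1+1,\quad t_3=t_2+4/\Lambda,\quad T=t_4=t_3+\epsilon\rho^2/\tr Q_4 .
\]
The sensor samples at some $\tau\in\{t_1,\dots,t_4\}$. The expected cost from then on is $g_0(\tau)$, where $g_0(t)=\sum_k(t_k-t)^+\tr Q_k$. The supervisor uses the offset $(0,c)$ at $t_3$ and no offset at the other instants.

The differences $g_0(t_k)-g_0(t_{k+1})$ are $\Lambda+1$, $4$ and $\epsilon\rho^2$. So the distortion is $g_0(t_1)-\Exp\sum_{t_k<\tau}r_k$, where
\[
r_1=(\Lambda+1)\Bigl(1-\frac{\xi_{t_1}^2}{w^2}\Bigr),\quad r_2=4-\eta_{t_2}^2,\quad
r_3=\epsilon\bigl(\rho^2-(\ell(x_{t_3})-c)^2\bigr).
\]
Its minimum is $g_0(t_1)-V(c)$, with
\[
V(c)=\Exp\Bigl(r_1+\Exp_{t_1}\bigl(r_2+\Exp_{t_2}r_3^+\bigr)^+\Bigr)^+ .
\]
Let $h(y)=\Exp(4-(y+n)^2)^+$ and $\Omega=\{r_1+h(\eta_{t_1})>0,\ r_2>0\}$. Equality in either condition has probability zero. By dominated convergence,
\[
\lim_{\epsilon\to0}\frac{V(c)-V(0)}{\epsilon}=G(c)-G(0),\qquad
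G(c)=\Exp\Bigl[\bigl(\rho^2-(\ell(x_{t_3})-c)^2\bigr)^+\one_\Omega\Bigr].
\]

\emph{The density on $\Omega$.}
As $L\to\infty$, the density of $x_{t_1}$ multiplied by $2\pi L$ increases to $1$. In the limit we integrate $x_{t_1}$ against Lebesgue measure. By translation invariance we may integrate $x_{t_3}=(wu,\kappa u+y)$ instead, with Jacobian $w$. Then $\ell(x_{t_3})=y$ and
\[
\eta_{t_2}=\kappa u+y+\frac{2n'}{\sqrt\Lambda},\qquad \eta_{t_1}=\eta_{t_2}+n,\qquad
\frac{\xi_{t_1}}{w}=u+\frac{\sqrt{1+4/\Lambda}}{w}\,n'' .
\]
Therefore
\begin{gather*}
\lim_{w\to\infty}\lim_{L\to\infty}\frac{2\pi L}{w}\,G(c)=\int\bigl(\rho^2-(y-c)^2\bigr)^+F(y)\,dy,\\
F(y)=\int\Prob\Bigl[u^2<1+\frac{h(\eta_{t_1})}{\Lambda+1},\ |\eta_{t_2}|<2\Bigr]\,du ,
\end{gather*}
and $F$ is continuous.

Suppose that $\kappa+|y|<2$, and let $\Lambda\to\infty$. Since $0<h\le4$, only $|u|\le1+2/\Lambda$ contributes to $F(y)$. For such $u$ the probability that $|\eta_{t_2}|\ge2$ is exponentially small in $\Lambda$. So the range $|u|\le1$ contributes $2+o(1/\Lambda)$. For $u=\pm(1+\zeta/\Lambda)$ with $0<\zeta\le2$, the integrand tends to $\Prob[2\zeta<h(\pm\kappa+y+n)]$. Integrating over $\zeta$, we find
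\[
\Lambda\bigl(F(y)-2\bigr)\to\tfrac12\bigl(\bar h(\kappa+y)+\bar h(\kappa-y)\bigr),\qquad
\bar h(y)=\Exp\bigl(4-(y+\sqrt2\,n)^2\bigr)^+ .
\]
The second derivative of $(4-y^2)^+$ equals $-2$ on $(-2,2)$ and has point masses $4$ at $\pm2$. Hence
\[
\bar h''(2)\ge\frac{4}{\sqrt{4\pi}}-1>0 .
\]
Fix $\kappa\in(0,2)$ with $\bar h''(\kappa)>0$, and then $c\in(0,2-\kappa)$ with $\bar h(\kappa+c)+\bar h(\kappa-c)>2\bar h(\kappa)$. A large $\Lambda$ gives $F(c)>F(0)$. Then a small $\rho$, a large $w$ and a large $L$ give $G(c)>G(0)$. Finally a small $\epsilon$ gives $V(c)>V(0)$.

\emph{Smoothing the weight.}
Let $\phi_\delta$ be a smooth probability density supported in $(0,\delta)$. Take $Q(t)=\delta I+\sum_k\phi_\delta(t_k-t)Q_k$, and use the offset $(0,c)$ on $[t_3-\delta,t_3]$. As $\delta\to0$, the new $g_0$ converges uniformly to the old one, which is continuous and non-increasing.

Without the offset, round any stopping time up to the next $t_k$. This gives a rule for the four-instant problem whose cost exceeds the original cost by at most $o(1)$, uniformly in the stopping time. Thus $\cS_0g_0(0)\ge g_0(t_1)-V(0)-o(1)$.

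With the offset, use the best rule of the four-instant problem with $L-\delta$ in place of $L$. It samples at one of the times $t_k-\delta$. Since $V(c)$ is continuous in $L$, its cost is $g_0(t_1)-V(c)+o(1)$. So the hypothesis of Lemma~\ref{reduction}(c) holds for small $\delta$.
\end{proof}

That hypothesis persists if we adjoin independent coordinates with a small weight. Together with Theorem~\ref{thmDecoupled}, this shows that \emph{the conjecture holds for all systems \eqref{state} of dimension $d$ if and only if $d=1$}. The same is true if only the weight $Q=I$ is allowed, since we may take $Q(t)^{1/2}x_t$ as the state.

\section{Sampling vector Ornstein--Uhlenbeck processes}\label{ou}
The weight in the last proof follows a timetable. One might hope that constant coefficients rule out such behaviour. They do not.

\begin{theorem}\label{thmOU}
There are a dimension $d$, a horizon $T$, a constant matrix $A$ whose eigenvalues have negative real parts, and a constant invertible matrix $B$, such that with $Q=I$ we have $\tilde J_N<\hat J_N$ for every $N\ge1$.
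\end{theorem}

The proof occupies this section. We first enlarge the class of problems, and then build an example in the larger class.

\subsection{From kernels to state equations}
Let $K$ be a square integrable matrix function on $[0,T]$, and let $W$ be a standard Brownian motion of matching dimension. Put
\[
Y_t=\int_0^tK(t-r)\,dW_r,\qquad v(t)=\Exp|Y_t|^2 .
\]
The function $v$ is non-decreasing. For $b\in L^1$ and $c\in L^2$ define
\begin{equation}\label{kernelValue}
V(K,b,c)=\sup_{\tau\le T}\Exp\int_0^\tau\bigl[v(T-t)+b(t)-|Y_t-c(t)|^2\bigr]\,dt ,
\end{equation}
where $\tau$ is a stopping time of $W$. We call the integrand the \emph{reward rate}. The values of two such problems differ by at most the expected $L^1$ distance between their reward rates. In particular, $V$ is continuous in $(K,b,c)$.

Consider a system with constant coefficients and $Q=C^\top C$, and take $K(s)=Ce^{As}B$. Then $g_0(s)=\int_0^{T-s}v$, and so
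\begin{equation}\label{link}
g_0(0)-\cS_cg_0(0)=V(K,0,Cc).
\end{equation}

\begin{lemma}\label{realization}
Suppose that $V(K,b,c)>V(K,b,0)$ for some $K$ and $c$, and some bounded non-increasing $b$ with $b(T-t)=-b(t)$. Then Theorem~\ref{thmOU} holds.
\end{lemma}

\begin{proof}
Each change below preserves the strict inequality. By mollifying with an even kernel we may take $b$ smooth. The function $\psi(t)=(b(0)-b(t))/2$ is non-decreasing, vanishes at zero, and satisfies $\psi(T-t)-\psi(t)=b(t)$.

Adjoin $n$ outputs with zero offset, each with kernel $\sqrt{\psi'/n}$ and each driven by its own new Brownian motion. They add $\psi(T-t)$ to $v(T-t)$. They add $\psi(t)\chi_t/n$ to $|Y_t-c(t)|^2$, where $\chi_t$ is chi-square with $n$ degrees of freedom. Since $\Exp|\chi_t/n-1|\le\sqrt{2/n}$, their net effect on the reward rate tends to $b(t)$. So we may assume that $b=0$.

Next approximate $K$ in $L^2$ by a polynomial $\sum_{j=0}^kK_js^j/j!$. This equals $Ce^{As}B$, where $A$ is the nilpotent block shift, $B=(I,0,\dots,0)^\top$ and $C=(K_0,\dots,K_k)$. Make $B$ square by adding zero columns, and perturb it to an invertible matrix. Replace $A$ by $A-\epsilon I$, and append the rows $\epsilon I$ to $C$, with zero offset. For small $\epsilon$ the inequality persists, and now $Q=C^\top C$ is positive definite.

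Projecting $c$ onto the range of $C$ does not lower the reward rate. So \eqref{link} gives the hypothesis of Lemma~\ref{reduction}(c). Finally take $Q^{1/2}x$ as the state.
\end{proof}

\subsection{Paths that are kept and paths that are stopped}
Fix $T=200$, $\delta=1/20$ and $t_*=100+\delta$. Let $W=(W^1,W^2)$. For $M\ge1$ consider the output
\[
y_t=\tfrac1{10}W^1_t+M\,W^2_{(t-100)^+},
\]
whose kernel is $(\tfrac1{10},\,M\one_{\{s\ge100\}})$. The sensor sees the second term long in advance. For $t\le101$ and $t\le r\le t+1$ we have
\begin{equation}\label{forecast}
y_r=F_t(r)+\tfrac1{10}(W^1_r-W^1_t),\qquad F_t(r)=\tfrac1{10}W^1_t+M\,W^2_{(r-100)^+},
\end{equation}
and the forecast $F_t(r)$ is known at time $t$. We regard it as a function of the path of $W$ on $[0,101]$, and give the space of continuous paths the uniform norm.

Let $\cG$ be the set of paths of norm less than $20$ such that, for every $t\in[0,101]$,
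\begin{equation}\label{go}
F_t(t)^2<0.97\qquad\text{or}\qquad
\Bigl(t>100\ \text{ and }\int_t^{101}\bigl(0.97-F_t(r)^2\bigr)dr>0\Bigr).
\end{equation}
Let $\cH$ be the set of paths such that
\begin{equation}\label{halt}
\min_rF_{t_*}(r)^2-\tfrac15\max_r|F_{t_*}(r)|>1.01 ,
\end{equation}
where $r$ ranges over $[t_*,t_*+1]$. Both sets are open; for $\cG$ this uses the compactness of $[0,101]$. We will see that the sensor goes on until time $101$ on $\cG$, and may as well halt by time $t_*$ on $\cH$.

Let $f(u)=\min(u^+/\delta,1)$. Define two piecewise linear paths by
\[
h(t)=\Bigl(-10f(t-t_*),\ \frac{f(t)}{M}\Bigr),\qquad
\gamma(t)=\Bigl(0,\ \frac{\frac12f(t)-f(t-2\delta)}{M}\Bigr).
\]
The next lemma is the picture of Section~\ref{idea} in path space: a line that misses the origin cuts a longer chord than the parallel line through it.

\begin{lemma}\label{chords}
If $|s|\ge9/8$, then $sh\in\cH$. If $|s|\le5/4$, then $\gamma+sh\in\cG$.
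\end{lemma}

\begin{proof}
On the path $sh$ we have $F_{t_*}\equiv s$, and $(9/8)^2-9/40>1.01$. This gives the first claim.

The path $\gamma+sh$ has norm less than $20$. On it, with $t=100+u$ and $r=100+u'$,
\[
F_t(r)=s\bigl(f(u')-f(u-\delta)\bigr)+\tfrac12f(u')-f(u'-2\delta).
\]
If $u\le0$ or $u\ge2\delta$, then $|F_t(t)|\le1/2$. If $s\le0$, then $|F_t(t)|\le3/4$ for all $t$. In these cases the first alternative of \eqref{go} holds.

There remains the case $s>0$ and $0<u<2\delta$. Here $|F_t(r)|\le7/4$ for all $u'\ge u$, and $|F_t(r)|\le3/4$ for $u'\ge3\delta$. So the integral in \eqref{go} is at least
\[
0.85\bigl(0.97-\tfrac9{16}\bigr)-0.15\bigl(\tfrac{49}{16}-0.97\bigr)=0.0325>0 . \qedhere
\]
\end{proof}

Write $\|\omega\|^2=\int_0^{101}|\dot\omega|^2dt$. Then $\|h\|^2=2000+20/M^2$ and $\|\gamma\|^2=25/M^2$. So we can fix $M$ large enough that
\begin{equation}\label{masses}
I_1:=\int_{|s|\le5/4}e^{-\|\gamma+sh\|^2/2}\,ds\ >\ I_0:=\int_{|s|\le9/8}e^{-\|sh\|^2/2}\,ds .
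\end{equation}

\subsection{Outputs that record the path}
We now add faint outputs which, at time $101$, tell approximately on which line parallel to $h$ the noise path lies.

Consider the space of paths that start at zero and are linear between consecutive multiples of $\delta2^{-n}$. It contains $h$ and $\gamma$. Let $h/\|h\|,\phi_1,\dots,\phi_m$ be a basis of it, orthonormal for $\|\cdot\|$. Put $Z^j=\int_0^{101}\dot\phi_j\cdot dW$, and write $z\cdot\phi=\sum_jz^j\phi_j$. On $[0,101]$ we have
\[
W=Sh+Z\cdot\phi+R_n .
\]
Here $S$ is centered normal with variance $\|h\|^{-2}$, $Z$ is standard normal in $\bbR^m$, and $R_n$ is $W$ minus its linear interpolation. These three are independent, and $R_n\to0$ uniformly as $n\to\infty$.

For a Borel set $\mathcal E$ of paths, the measure $\Prob[Z\in dz,\ W\in\mathcal E]$ has the density
\[
p_{\mathcal E}(z)=k_n\int e^{-\|sh+z\cdot\phi\|^2/2}\,\Prob[sh+z\cdot\phi+R_n\in\mathcal E]\,ds ,
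\]
where $k_n=\|h\|(2\pi)^{-(m+1)/2}$. Let $z_*$ be the vector for which $\gamma-z_*\cdot\phi$ is a multiple of $h$. Since $\cG$ and $\cH$ are open, Lemma~\ref{chords} and Fatou's lemma give
\[
\liminf_n\,p_{\cG}(z_*)/k_n\ge I_1,\qquad \limsup_n\,p_{\cH^c}(0)/k_n\le I_0 .
\]
By \eqref{masses} we can fix $n$ so that
\begin{equation}\label{densities}
p_{\cG}(z_*)>p_{\cH^c}(0).
\end{equation}
Fatou's lemma also shows that $p_{\cG}$ is lower semicontinuous and that $p_{\cH^c}$ is upper semicontinuous.

Let $Z^j_t$ be the output with kernel $\dot\phi_j(101-s)^\top\one_{\{s<101\}}$, so that $Z_{101}=Z$. These kernels are step functions. Hence there is a constant $C_0$ such that
\[
\Exp_t|Z_r|^2\le C_0\Bigl(1+\sup_{u\le t}|W_u|^2\Bigr)\qquad\text{for } t\le r\le T .
\]
This bound also holds when $t$ is a stopping time. Fix $\epsilon>0$ with $401\,C_0\epsilon^2\le0.01$, and let $K$ be the kernel of
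\[
Y_t=(y_t,\ \epsilon Z_t).
\]
Its variance $v$ is Lipschitz, and
\begin{equation}\label{variance}
v(T-t)\ge0.99\ \text{ for }t\le101,\qquad v(T-t)\le1.01\ \text{ for }t\ge100 .
\end{equation}

The linear functional $y_{101}=\frac1{10}W^1_{101}+MW^2_1$ vanishes on $h$ and on $R_n$. Therefore $Y_{101}=LZ$ for an injective linear map $L$. By \eqref{densities} and semicontinuity, we can fix $\rho\in(0,\frac12)$ so small that
\begin{equation}\label{prizes}
E_1:=\Exp\bigl[(\rho^2-|L(Z-z_*)|^2)^+\one_{\cG}\bigr]\ >\
E_0:=\Exp\bigl[(\rho^2-|LZ|^2)^+\one_{\cH^c}\bigr].
\end{equation}

\subsection{Comparison of the two estimates}
For $0<\nu<\delta$ define
\[
b(t)=\begin{cases}0,&100\le t\le101,\\ \rho^2-v(99),&101<t\le101+\nu,\\ -v(99),&101+\nu<t\le200,\end{cases}
\]
and put $b(t)=-b(T-t)$ for $t<100$. This function is non-increasing. Let $c(t)=Lz_*$ on $(101,101+\nu]$, and $c(t)=0$ elsewhere.

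On $(101,101+\nu]$ the reward rate is $\rho^2-|Y_t-c(t)|^2+O(\nu)$. After that it is non-positive. Let $V_0$ be the value of \eqref{kernelValue} when $\tau$ is restricted to $[0,101]$. It is the same with and without the offset.

\emph{With the offset.}
Let $\tau^0$ attain $V_0$. We claim that $\tau^0=101$ almost surely on $\cG$. Suppose that $W\in\cG$ and $t=\tau^0<101$, and let $t\le r\le\min(t+1,101)$. We have $b(r)\ge0$. By \eqref{forecast}, \eqref{variance} and the choice of $\epsilon$, the expected reward rate at $r$, given $\cF_{\tau^0}$, is at least
\[
0.99-F_t(r)^2-0.01-0.01=0.97-F_t(r)^2 .
\]
By \eqref{go}, there is then a rational $r'\in(t,101]$ such that waiting until $r'$ has positive conditional expected reward. For each fixed $r'$, the event that $\tau^0<r'$ and this conditional reward is positive belongs to $\cF_{\tau^0}$. It has probability zero, because $\tau^0$ is optimal. This proves the claim.

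Now prolong $\tau^0$ to $101+\nu$ on the event $\cG\cap\{|L(Z-z_*)|<\rho\}$, which belongs to $\cF_{101}$. Since $Y$ is continuous in mean square,
\begin{equation}\label{lower}
V(K,b,c)\ge V_0+\nu E_1-o(\nu).
\end{equation}

\emph{Without the offset.}
We need only consider $\tau\le101+\nu<t_*+1$. Put $\zeta=(\tau-t_*)^+\le1$, and let
\[
\beta_u=W^1_{t_*+u}-W^1_{t_*},\qquad F(u)=F_{t_*}(t_*+u),\qquad I(u)=\int_0^uF .
\]
Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\Bigl|\Exp_{t_*}\!\int_0^\zeta F\beta\,du\Bigr|&=\bigl|\Exp_{t_*}[I(\zeta)\beta_\zeta]\bigr|\\
&\le\max|F|\,\bigl(\Exp_{t_*}\zeta^2\bigr)^{1/2}\bigl(\Exp_{t_*}\zeta\bigr)^{1/2}\le\max|F|\;\Exp_{t_*}\zeta .
\end{align*}
By \eqref{forecast} and \eqref{halt}, on the event $\cH\in\cF_{t_*}$ we therefore have
\[
\Exp_{t_*}\int_{t_*}^{t_*+\zeta}y_t^2\,dt\ge\bigl(\min F^2-\tfrac15\max|F|\bigr)\Exp_{t_*}\zeta\ge1.01\,\Exp_{t_*}\zeta .
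\]
After $t_*$ the reward rate is at most $1.01-y_t^2$, by \eqref{variance}. So replacing $\tau$ by $\tau\wedge t_*$ on $\cH$ does not lower the expected reward. The new rule earns at most $V_0$ up to time $101$, and passes that time only on $\cH^c$. Hence
\begin{equation}\label{upper}
V(K,b,0)\le V_0+\nu E_0+o(\nu).
\end{equation}

By \eqref{prizes}, \eqref{lower} and \eqref{upper}, we have $V(K,b,c)>V(K,b,0)$ for small $\nu$. Lemma~\ref{realization} now completes the proof of Theorem~\ref{thmOU}. \qed

\section{Summary and extensions}\label{summary}
Linear dynamics, Gaussian noise and a quadratic distortion do not by themselves make the linear estimate jointly optimal. It is jointly optimal for decoupled systems, and for a Brownian motion with a constant weight the whole solution is given by \eqref{recursion}. It can be strictly beaten in every dimension above one. Constant coefficients and stability do not restore it. For a general vector plant, a sampler designed for the linear estimate gives only an upper bound on the least distortion.

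Two questions remain. The first is the least dimension in which Theorem~\ref{thmOU} holds. Our proof uses approximation arguments and does not compute a dimension. We do not know whether the conjecture holds for planar diffusions with constant coefficients, although the appendix settles the corresponding question in discrete time. The second is the size of the gain. Our examples are built to make it positive, and they do not show that it can be large.

\appendix
\section{A planar time-invariant example in discrete time}\label{discrete}
Let $x_{k+1}=Ax_k+w_k$. The initial state $x_1$ is centered Gaussian, and the $w_k$ are independent of it and of each other, with law $\mathcal N(0,\Sigma)$. At each step $k=1,\dots,4$ the sensor may send $x_k$ at a price $\theta$. The cost is the expected total price plus $\Exp\sum_k|x_k-\bar x_k|_Q^2$. The linear estimate $\hat x_k$ equals $x_k$ when a packet is sent and $A\hat x_{k-1}$ otherwise, with $\hat x_0=0$. For scalar states it is jointly optimal~\cite{LM}.

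\begin{theorem}\label{thmDiscrete}
There is such a system in $\bbR^2$, with $\Sigma$ positive definite and $Q=I$, for which some sampler and estimate cost strictly less than every sampler used with the linear estimate.
\end{theorem}

\begin{proof}
With given offsets, the least cost is continuous in $\Sigma$ and $Q$. So we may use singular matrices, perturb them afterwards, and then change coordinates to make $Q=I$. Take $x_1$ standard normal and
\[
A=\begin{pmatrix}0&1\\-M&M\end{pmatrix},\quad w_k=\begin{pmatrix}0\\n_k\end{pmatrix},\quad
Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\theta=2 .
\]
The $n_k$ are copies of a centered normal variable $n$, with density $\varphi_n$. Its variance is chosen so that $\Exp(2-n^2)^+=1$.

Under the linear estimate, suppose that the error before the decision at step $k$ is $(y,y')$. Let $U_k(y,y')$ be the amount by which optimal play beats sending at step $k$ and playing optimally afterwards. Then $U_5=0$ and
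\[
U_k(y,y')=\bigl(a_k-y^2+\Exp\,U_{k+1}(y',M(y'-y)+n)\bigr)^+,
\]
where $a_k=2-\Exp\,U_{k+1}(0,n)$. We find in turn
\[
U_4=(2-y^2)^+,\quad a_3=0,\quad U_3=(2-y^2-y'^2)^+,\quad a_2=1 .
\]
Put $H(y,m)=\Exp(2-y^2-(m+n)^2)^+$. Then $U_2=(1-y^2)^++D$, where
\[
D(y,y')=\bigl(H(y',M(y'-y))-(y^2-1)^+\bigr)^+ .
\]
Also $a_1=1-\Exp D(0,n)\to1$ as $M\to\infty$.

Now suppose that, as long as no packet has arrived, the supervisor adds $A^{k-2}(0,Mc)^\top$ to $\hat x_k$ for $k=2,3,4$. This shifts the error at step $2$ and leaves its later dynamics unchanged. The least cost is then a constant minus
\[
V(c)=\Exp(\beta+R_c)^+ ,
\]
where $(y,y')=x_1$, $\beta=a_1-y^2+(1-y'^2)^+$, and
\begin{align*}
R_c&=\int D\bigl(y',M(y'-y-c)+z\bigr)\varphi_n(z)\,dz\\
&=\frac1M\int\Bigl(H\bigl(y'+\tfrac mM,m\bigr)-(y'^2-1)^+\Bigr)^+\varphi_n\bigl(y'+\tfrac mM-M(y'-y-c)\bigr)\,dm .
\end{align*}
Since $H(y,m)\le H(0,m)$, which is integrable, we have $0\le R_c\le C/M$ for a constant $C$. So $(\beta+R_c)^+-\beta^+$ lies between $R_c\one_{\{\beta>0\}}$ and $R_c\one_{\{\beta>-C/M\}}$.

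Integrate these bounds against the density $\varphi(y)\varphi(y')$ of $x_1$, using the argument of $\varphi_n$ as a variable in place of $y$. Dominated convergence gives $M^2(V(c)-V(0))\to F(c)-F(0)$, where
\begin{gather*}
F(c)=\int\one_{\{(u-c)^2<1+(1-u^2)^+\}}\Psi(u)\varphi(u)\varphi(u-c)\,du,\\
\Psi(u)=\int\bigl(H(u,m)-(u^2-1)^+\bigr)^+dm .
\end{gather*}
The function $\Psi$ is even and continuous, and $\Psi(1)=4/3$. For small $c\ge0$ the range of integration in $F(c)$ is the interval
\[
\Bigl(\tfrac c2-\sqrt{1-c^2/4},\ 1+c\Bigr),
\]
which is the chord of Section~\ref{idea}. At $c=0$ its ends move to the right with speeds $\frac12$ and $1$. The derivative of the integrand in $c$ is odd in $u$ and contributes nothing. Therefore
\[
F'(0+)=\tfrac12\Psi(1)\varphi(1)^2>0 .
\]
A small $c>0$ and then a large $M$ give $V(c)>V(0)$.
\end{proof}

The example carries over to the control problem of~\cite{SBHJ}, which has noisy measurements and a one-step delay. Take the matrices $A,\Sigma,Q$ and the initial law from Theorem~\ref{thmDiscrete}; $A$ is invertible. In the notation of~\cite{SBHJ}, choose the horizon $N=4$, the prices $\theta_k=2$, $B_k=C_k=I$ and $R_k=V_k=\epsilon I$. Let the state weight be the matrix $Q'$ with $(A^2)^\top Q'A^2=Q$.

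Completion of squares shows that, up to a constant and a positive factor, the control $u_k=-L_k\bar x_k$ costs $\Exp\sum_k(\theta_k\delta_k+|x_k-\bar x_k|^2_{\Gamma_k})$. Here $\delta_k$ indicates a transmission, and $\bar x_k$ uses the packets sent before step $k$. As $\epsilon\to0$, the sensor's filtering error vanishes and $\Gamma_k\to A^\top Q'A$. The error left after each of the first four decisions is charged one step later, with weight $A^\top\Gamma_{k+1}A\to Q$. So, apart from a common constant, the least costs with and without the offsets converge to those of Theorem~\ref{thmDiscrete}. For small $\epsilon$, the controller based on the linear estimate is therefore not globally optimal, whatever trigger is used with it.

\end{document}
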